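\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathcal E}
\newcommand{\FD}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Zeros of modular forms and Faber polynomials of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the individual zeros of modular forms of large weight $k$ with bounded initial Fourier coefficients, for every order of vanishing at infinity. When the number $D$ of finite zeros is fixed, Rudnick expressed them, with an error $O(1/k)$, through the zeros of the truncated exponential. We extend his theorem to all $D$. Away from three explicit degeneracies the error remains $O(1/k)$, uniformly in $D$. At the degeneracies a zero may move by $\log k$ local spacings and a bounded number of zeros may escape, and we show that both effects occur. We also find, to within $O(1)$, the index at which the zeros of the Miller basis begin to leave the unit circle.
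\end{abstract}
\maketitle

\section{Introduction}

Let $M_k$ denote the space of modular forms of even weight $k$ for $\SL(2,\Z)$, and write $k=12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$. Take $1\le D\le\ell$ and put $m=\ell-D$. For each polynomial $Y(q)=1+y_f(1)q+\dots+y_f(D)q^D$ there is exactly one $f\in M_k$ with
\begin{equation}\label{f}
f=q^mY(q)+O(q^{\ell+1}),\qquad q=e^{2\pi i\tau}.
\end{equation}
Besides the cusp and the zeros forced by the Eisenstein series $E_{k'}$ (with $E_0=1$), this form has $D$ zeros $\tau_1,\dots,\tau_D$ modulo $\SL(2,\Z)$. We ask where each of them lies when $k$ is large. The basic example is $Y=1$, which gives the element $f_{k,m}$ of the Miller basis.

Earlier results are of two kinds. The first concerns zeros on the arc $\mathcal C$ of the unit circle from $i$ to $\rho=e^{2\pi i/3}$, and goes back to Rankin and Swinnerton-Dyer \cite{RSD}. All zeros of $f_{k,m}$ lie on $\mathcal C$ if $m=0$ (Duke and Jenkins \cite{DJ}), if $\ell>4.5m+9.5$ (Raveh \cite{Raveh}), or if $m/\ell<0.6194$ and $k$ is large (Chiriac and Jorza \cite{CJ}). The last paper also bounds from below the proportion of zeros on $\mathcal C$ when $m/\ell<0.9546$. Zilka \cite{Zilka} found the limit distribution whenever all the zeros are on $\mathcal C$.

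The second kind concerns small $D$. Write $\Ex_D(t)=\sum_{\nu\le D}t^\nu/\nu!=\prod_r(1-z_{D,r}t)$. Rudnick \cite{Rudnick} proved that for fixed $D$ and bounded $y_f(\nu)$,
\begin{equation}\label{rud}
\tau_r=\frac i{2\pi}\log(2kz_{D,r})+O\Big(\frac1k\Big).
\end{equation}
For $Y=1$ and $D\to\infty$ with $D<\alpha\log k/\log\log k$, $\alpha<1$, Chiriac and Jorza showed that the zeros approach a logarithmic image of the Szeg\H o curve. They conjectured that in general the zeros approach the upper hull of that curve and the unit circle.

Our aim is a version of \eqref{rud}, zero by zero, for all $1\le D\le\ell$. Put
\[
L=\ell+1,\qquad n=D+1,\qquad \delta=m/L\in[0,1).
\]
Let $\tau_*=iy_*$ be the point of the imaginary axis where $E_2(\tau_*)=\delta$, let $q_*=e^{-2\pi y_*}$, and set
\[
\Phi(q)=\frac q{q_*}\prod_{\nu\ge1}\Big(\frac{1-q^\nu}{1-q_*^\nu}\Big)^{24L/n},\qquad w_r=\frac1{nz_{D,r}} .
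\]
For large $k$ there is a unique $\tilde\tau_r$ with $-\frac12\le\re\tilde\tau_r<\frac12$, $\im\tilde\tau_r>y_*$ and
\begin{equation}\label{model}
\Phi(e^{2\pi i\tilde\tau_r})=w_re^{1-w_r}.
\end{equation}
Let $N$ be the number of these points with $|\tilde\tau_r|<1$. We replace those by the $N$ points $ie^{i\theta_t}\in\mathcal C$ given by
\begin{equation}\label{chi}
\chi(\theta_t)=\pi t\quad(t=1,\dots,N),\qquad \chi(\theta):=6L\theta-2\pi m\sin\theta,
\end{equation}
and keep the others. We call the resulting $\hat\tau_1,\dots,\hat\tau_D$ the \emph{model points}. They depend only on $\ell$ and $D$.

Two values of $\delta$ are special. One is $3/\pi$, where $\tau_*=i$; for $\delta\ge3/\pi$ we have $N=0$. The other is the value $\delta_\rho$ at which $y_*<\sqrt3/2$ and $|\Phi(e^{2\pi i\rho})|=1$. We write $y_\rho$ for the corresponding $y_*$. Numerically $\delta_\rho\approx0.620$ and $y_\rho\approx0.667$.

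On the coefficients we assume only that
\begin{equation}\label{hyp}
|Y'(q)|\le C\quad\text{for }|q|\le(1+\eps)q_* .
\end{equation}
Since $q_*<1/24$, this covers all bounded coefficients. For fixed $D$ it allows $y_f(\nu)=O(k^{\nu-1})$.

\begin{thm}\label{main}
Fix $C>0$ and $0<\eps<1$. Let $k$ be large, let $1\le D\le\ell$, and let $f$ satisfy \eqref{f} and \eqref{hyp}. For a suitable labeling and suitable representatives of the zeros the following hold, with constants depending only on $C$ and $\eps$.

\textup{(i)} Suppose that
\begin{itemize}
\item[(a)] $|Y(q)|\ge\eps$ for $|q|\le q_*$,
\item[(b)] $|\delta-3/\pi|\ge\eps$,
\item[(c)] $3\mid k$ or $|\delta-\delta_\rho|\ge\eps$.
\end{itemize}
Then
\[
\tau_r=\hat\tau_r+O\Big(\frac1k\Big),\qquad r=1,\dots,D.
\]

\textup{(ii)} Without these assumptions, for all but $O(1)$ values of $r$,
\[
\tau_r=\hat\tau_r+O\Big(\frac{\log k}{k\,|\hat\tau_r-\tau_*|}\Big).
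\]
\end{thm}

With a suitable $\eps$, condition (a) is automatic when $D/\ell$ is small in terms of $C$, and for every $D$ when $|y_f(\nu)|\le22$. When $D\asymp k$, the quantity $1/(k|\hat\tau_r-\tau_*|)$ is the local mean spacing of the zeros.

The theorem is sharp in the following senses (\S\ref{sec:ex}). The error in (i) cannot be reduced for any choice of points independent of $f$. Part (i) becomes false if any one of (a), (b), (c) is dropped. In (ii), both the logarithm and the exceptions are needed, even for bounded coefficients.

For small $D/\ell$ we obtain a uniform form of \eqref{rud}.

\begin{cor}\label{cor}
There is $c=c(C,\eps)>0$ such that for $1\le D\le c\ell$ and all $r$,
\[
\tau_r=\frac i{2\pi}\log(2kz_{D,r})+O\Big(\frac Dk\Big).
\]
\end{cor}

We can also count the zeros lying exactly on the arc. Let $e_k\in\{0,1,2\}$ be the residue of $k$ modulo $3$, and put
\[
m_k=\delta_\rho\ell+\frac{2e_k+1}{2\pi(\sqrt3-2y_\rho)}\log k .
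\]

\begin{thm}\label{arc}
\textup{(i)} If $f$ in Theorem~\ref{main} has real coefficients, then $N+O(\log k)$ of its zeros lie on $\mathcal C$. Under \textup{(a)--(c)} the number is $N+O(1)$.

\textup{(ii)} There is an absolute constant $K$ such that for large $k$, all the zeros of $f_{k,m}$ lie on $\mathcal C$ if $0\le m\le m_k-K$, and some zero does not if $m_k+K\le m<\ell$.
\end{thm}

The slopes $5/8$ and $0.6265\ldots$ were conjectured for this threshold in \cite{Zilka} and \cite{CJ} respectively. The dependence on $k$ modulo $3$ can be seen in the table in the introduction of \cite{CJ}.

Like Rudnick, we work with the Faber polynomial $F_f$, the monic polynomial of degree $D$ with $f=\Delta^\ell E_{k'}F_f(j)$. For $\delta>3/\pi$ it is a truncated exponential in a suitable coordinate. Let $q=q_*U(w)$ be the change of variable given by $\Phi(q)=we^{1-w}$ (Lemma~\ref{U}).

\begin{thm}\label{faber}
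Assume \eqref{hyp}, \textup{(a)} and $\delta\ge3/\pi+\eps$, and let $k$ be large. On a domain containing a disc of radius $\gg1$ about each $w_r$,
\[
w^DF_f\big(j(q_*U(w))\big)=V(w)\,\Ex_D(n\tilde w),
\]
where $V$ is holomorphic and zero-free, and $\tilde w=w+O(1/k)$ is holomorphic in $w$.
\end{thm}

We prove this and Corollary~\ref{cor} in \S\ref{sec:faber}. The rest of Theorem~\ref{main} is proved in \S\ref{sec:lower} and \S\ref{sec:zeros}, and Theorem~\ref{arc} in \S\ref{sec:arc}.

The integral formula we use, and the device of lowering its contour, come from \cite{DJ} and were developed in \cite{Raveh,CJ}; in \cite{CJ} the height of the contour is optimized numerically. The saddle point method for powers of $1/\Delta$ appears in \cite{MOS}. The study of the zeros of $\Ex_D$ starts with Szeg\H o \cite{Szego}, and a treatment by Cauchy integrals is given in \cite{KKMM}. Reducing an integral to a model one by a conformal substitution is a classical idea \cite{CFU}.

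\section{Background}

\subsection{Conventions}
Periodic functions of $\tau=x+iy$ are also regarded as functions of $q$. We use the standard facts
\[
\frac{\Delta'}{2\pi i\Delta}=E_2=1-24\sum_{\nu\ge1}\sigma_1(\nu)q^\nu,\qquad E_2(i)=\frac3\pi,\qquad j'=-2\pi i\frac{E_{k'}E_{14-k'}}\Delta .
\]
The forms $E_{k'}$ vanish only on the orbits of $i$ and $\rho$, and the order of $E_{k'}$ at $\rho$ is $e_k$.

To prove a uniform bound, it suffices to show that every sequence of forms with $k\to\infty$ has a subsequence along which the bound holds with some constant. We therefore work along a sequence, pass to subsequences freely, and let constants depend on the sequence. In particular our constants are not explicit. We may assume that $k'$ is constant, that $\delta\to\delta_0\in[0,1]$, and that $n$ is constant or tends to infinity.

\subsection{The saddle point}
From $24\sum\sigma_1(\nu)q_*^\nu=n/L$ we get $q_*\asymp n/k$ and $q_*<1/24$, so $y_*>0.505$. Put
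\[
G=\frac{q^m}{\Delta^L},\qquad G_*=G(\tau_*),\qquad \varphi(\tau)=2\pi i\int_{\tau_*}^\tau(\delta-E_2).
\]
Then $G=G_*e^{L\varphi}$, $\Phi=e^{-L\varphi/n}$ and $L\varphi(\tau-1)=L\varphi(\tau)+2\pi in$. For $y\ge\frac12$,
\begin{align}
\partial_y\re\varphi&=2\pi\re(E_2(\tau)-\delta)\ge2\pi(E_2(iy)-\delta)+48\pi|q|(1-\cos2\pi x),\label{dy}\\
-\partial_x\re\varphi&=-2\pi\im E_2(\tau)\asymp|q|\sin2\pi x.\label{dx}
\end{align}
For \eqref{dx} we used $|\sin\nu t|\le\nu|\sin t|$ and $\sum_{\nu\ge2}\nu\sigma_1(\nu)e^{-\pi(\nu-1)}<\frac12$.

By \eqref{dy}, $\re(i\varphi')>0$ on the half-plane $y\ge y_*$, except on $\tau_*+\Z$. Integrating along segments, we see that $\varphi$ is injective on this half-plane. Hence $\Phi$ is injective on $|q|\le q_*$. By \eqref{dx}, $|\Phi|>1$ on $|q|=q_*$ except at $q_*$, so the image of $\Phi$ contains the closed unit disc.

Since $e^{6i\theta}\Delta(ie^{i\theta})>0$, we have $\im L\varphi(ie^{i\theta})=\chi(\theta)$. For $\delta\le3/\pi$ this increases from $0$ to $\pi n$ on $[0,\pi/6]$, so \eqref{chi} defines points of $\mathcal C$. Also
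\begin{equation}\label{drho}
\frac{d}{d\delta}\re\varphi(\rho)=-\pi(\sqrt3-2y_*).
\end{equation}
The number $\re\varphi(\rho)$ is negative when $y_*=\sqrt3/2$. It is positive when $\delta=0$, as then $\Delta(\tau_*)\ge\Delta(i/2)>0.01>|\Delta(\rho)|$. Thus $\delta_\rho$ exists and is unique.

Let $\Sigma=\{|w|\le1:|we^{1-w}|\le1\}$ be the region bounded by the Szeg\H o curve.

\begin{lem}\label{U}
On a neighbourhood of $\Sigma$ independent of $\delta$ there is a univalent function $U$, analytic also in $q_*$, with
\[
\Phi(q_*U(w))=we^{1-w},\qquad U(w)=w(1+O(q_*)).
\]
It satisfies $U(1)=1$, $U'(1)>0$, and $|U|<1$ on $\Sigma\setminus\{1\}$. For small $q_*$ the neighbourhood may be enlarged to contain any given compact subset of $|w|<1$.
\end{lem}

\begin{proof}
In the variable $u=q/q_*$,
\[
\Phi=u\exp\sum_{\nu\ge1}a_\nu\frac{1-u^\nu}\nu,\qquad a_\nu=\frac{\sigma_1(\nu)q_*^{\nu-1}}{\sum_\mu\sigma_1(\mu)q_*^{\mu-1}} .
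\]
This is analytic in $q_*$, including at $q_*=0$, where it equals $ue^{1-u}$. Inverting $\Phi$ on $|u|\le1$ defines an injective $U$ on $\Sigma$. It continues analytically past each $w\ne1$, because $\Phi'\ne0$ at the corresponding point. Near $u=1$ write $\Phi=\exp(-p(u)^2)$ with $p(1)=0$ and $p'(1)>0$, and let $p_0$ be this function for $q_*=0$. Then $p^{-1}\circ p_0$ continues $U$ past $w=1$. Compactness of $\Sigma$ and of the parameter range gives a common neighbourhood. The remaining claims hold because $U(w)=w$ when $q_*=0$.
\end{proof}

\subsection{The truncated exponential}
The $w_r$ are the zeros of $\Ex_D(nw)$. Put $g(w)=(we^{1-w})^{-n}$ and
\[
T(w)=\frac{\Ex_D(nw)}{e^nw^n}=g(w)-P(w),\qquad P(w)=\sum_{\nu\ge0}\beta_\nu w^\nu,\quad \beta_\nu=\frac{e^{-n}n^{n+\nu}}{(n+\nu)!}.
\]
Here $\beta_0\sim(2\pi n)^{-1/2}$ as $n\to\infty$, and $|P|<1$ in the unit disc. Differentiation gives
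\begin{equation}\label{ode}
\Big(\frac Tg\Big)'=-\frac{n\beta_0}{wg},\qquad wP'=n(w-1)P+n\beta_0 .
\end{equation}

\begin{lem}\label{exp}
The $w_r$ are distinct, satisfy $e^{-2}<|w_r|\le D/n$, and approach $\partial\Sigma$ as $n\to\infty$. We have $|\arg P(w_r)|<\pi/2$, and the labels can be chosen so that
\begin{gather*}
w_re^{1-w_r}P(w_r)^{1/n}=e^{-2\pi ir/n},\qquad |P(w_r)|\asymp\frac1{1+\sqrt n\,|1-w_r|},\\
\re(1-w_r)\gg|1-w_r|,\qquad \min(r,n-r)\ll n|1-w_r|^2 .
\end{gather*}
\end{lem}

\begin{proof}
The zeros are simple by \eqref{ode}. The Enestr\"om--Kakeya theorem gives $|w_r|\le D/n$, and $|g(w_r)|=|P(w_r)|<1$ gives the lower bound.

Write $(1-w)P=\beta_0(1-\sum_{\nu\ge1}\alpha_\nu w^\nu)$. The numbers $\alpha_\nu=\nu\beta_\nu/(n\beta_0)$ are positive with sum $1$, so $P\ne0$ for $|w|<1$. They increase while $\nu(\nu+1)\le n$ and then decrease, so their maximum is at most $2/\sqrt n$. Partial summation gives
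\[
\Big|\frac{(1-w)P(w)}{\beta_0}-1\Big|\le\frac4{\sqrt n\,|1-w|}.
\]
This proves the estimate for $|P(w_r)|$ if $\sqrt n|1-w_r|\ge8$. Otherwise $|P(w_r)|=|g(w_r)|\asymp1$. In particular $|w_re^{1-w_r}|\to1$ as $n\to\infty$.

Next, $\re P>0$ for $|w|<1$, by a standard argument (cf.\ \cite{MM}). Indeed, at a zero of $\re P$ of least modulus, $wP'$ is real and $P$ is imaginary. Dividing the second equation of \eqref{ode} by $P$ and taking real parts would give $\re w=1$.

Hence $\Psi=we^{1-w}P^{1/n}$ satisfies $\re(w\Psi'/\Psi)=\re(\beta_0/P)>0$. So $\Psi$ is starlike, and therefore univalent. It maps the $w_r$ to $n-1$ distinct $n$-th roots of unity. The root $1$ is omitted, since by symmetry $\Psi$ is positive only on $(0,1)$, where $\Ex_D(nw)>0$. This gives the labeling.

Finally, $Z=n(w_r-1-\log w_r)$ is congruent to $2\pi ir+\log P(w_r)$ modulo $2\pi in$, and $|Z|\asymp n|1-w_r|^2$. Thus $|\im Z|\ge2\pi\min(r,n-r)-\pi/2$, which gives the last estimate. Since $\re Z\ll\log(2+|Z|)$, we also get $|\im Z|\gg|Z|$. For $w_r$ near $1$ we have $Z=n(1-w_r)^2(\frac12+O(|1-w_r|))$, so $\arg(1-w_r)$ stays away from $\pm\pi/2$. For the other $w_r$ this follows from $|w_r|<1$.
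\end{proof}

For large $k$, either $n$ is large or $q_*$ is small. In both cases the two lemmas show that $U(w_r)$ is defined and $1-|U(w_r)|\gg|1-w_r|$. So \eqref{model} has the unique solution $e^{2\pi i\tilde\tau_r}=q_*U(w_r)$. With $d(\tau)=\dist(\tau,\tau_*+\Z)$, we obtain
\begin{equation}\label{tilde}
\im\tilde\tau_r-y_*\asymp d(\tilde\tau_r)\asymp|1-w_r|,\qquad L\varphi(\tilde\tau_r)=2\pi ir+\log P(w_r).
\end{equation}
The last formula refers to the translate of $\tilde\tau_r$ with real part in $(-1,0)$.

\section{Faber polynomials}\label{sec:faber}

\subsection{An integral formula}
Put $W=YE_{14-k'}$. Integrating over a horizontal segment of length one at a sufficiently large height, we have
\begin{equation}\label{int}
F_f(J)=G_*\int\frac{W(\tau)e^{L\varphi(\tau)}}{j(\tau)-J}\,d\tau .
\end{equation}
For $Y=1$ this is the formula of \cite{DJ}. To prove it, substitute $j=j(\tau)$ in Cauchy's formula for $F_f(J)$. This gives $\int fE_{14-k'}\Delta^{-L}(j-J)^{-1}d\tau$. The term $O(q^{\ell+1})$ in \eqref{f} contributes $O(q)$ to the integrand, hence nothing to the integral.

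\subsection{Proof of Theorem~\ref{faber}}
Let $\Sigma'=\Sigma$ if $n\to\infty$, and $\Sigma'=\Sigma\cup\{|w|\le D/n\}$ if $n$ is constant. Let $\Omega$ be the interior of $(1+\eta)\Sigma'$ for a small fixed $\eta>0$. It is simply connected and contains a disc of fixed radius about each $w_r$.

For $w$ near $\overline\Omega$, the modulus of $q=q_*U(w)$ stays below a constant less than $e^{-2\pi}$, and $|Y(q)|\ge\eps/2$ by (a) and \eqref{hyp}. So $Q(w)=1/j(q_*U(w))$ is univalent there, and $Q=q_*w(1+O(q_*))$. Substituting $q=q_*U(v)$ in \eqref{int} gives
\[
F_f\Big(\frac1{Q(w)}\Big)=\frac{G_*Q(w)}{2\pi i}\oint\frac{g(v)\mathcal B(v,w)}{w-v}\,dv,
\]
where the integral is over a small circle about $0$ and
\[
\mathcal B(v,w)=W(q_*U(v))\,\frac{Q(v)U'(v)}{U(v)}\,\frac{w-v}{Q(w)-Q(v)} .
\]
The function $\mathcal B$ is holomorphic and zero-free near $\overline\Omega\times\overline\Omega$, with $\log\mathcal B=O(q_*)$. Since $\frac1{2\pi i}\oint g(v)(w-v)^{-1}dv=T(w)$, we get
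\begin{equation}\label{TR}
F_f(1/Q(w))=G_*Q(w)\mathcal B(w,w)\big(T(w)-\beta_0R(w)\big),
\end{equation}
where
\[
R(w)=\frac1{2\pi i\beta_0}\oint g(v)\,\frac{\mathcal B(v,w)/\mathcal B(w,w)-1}{v-w}\,dv .
\]
There is no pole at $v=w$. We move the contour to a loop in $\Omega$ which passes vertically through $1$ and otherwise lies just outside $\Sigma$. On it $|g(v)|\le e^{-cn|v-1|^2}$. Hence $R=O(q_*)$, and if $n\to\infty$ Laplace's method gives, uniformly on $\Omega$,
\[
R(w)=\frac{\mathcal B(1,w)/\mathcal B(w,w)-1}{1-w}+o(1).
\]

We now absorb $R$ into the variable. For $\tilde w=we^{t/n}$, integrating \eqref{ode} gives
\begin{equation}\label{shift}
\frac{g(w)}{g(\tilde w)}T(\tilde w)=T(w)-\beta_0\Lambda(t,w),\qquad \Lambda(t,w)=\int_0^te^{u-nw(e^{u/n}-1)}du .
\end{equation}
We claim that $\Lambda(t,w)=R(w)$ has a holomorphic solution $t=O(q_*)$ on $\Omega$. If $q_*\to0$, this follows from $\Lambda=t+O(t^2)$. Otherwise $q_*\asymp1$, $n\to\infty$, and $\Lambda\to(e^{t(1-w)}-1)/(1-w)$. The limiting equation has the bounded holomorphic solution
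\[
t=\frac{\log\mathcal B(1,w)-\log\mathcal B(w,w)}{1-w},
\]
at which the derivative $e^{t(1-w)}$ is bounded away from zero. By Rouch\'e's theorem the true equation has a unique solution nearby, and this solution is holomorphic in $w$.

Thus $\tilde w=w+O(q_*/n)=w+O(1/k)$. The theorem follows from \eqref{TR}, \eqref{shift} and $T(\tilde w)/g(\tilde w)=e^{-n\tilde w}\Ex_D(n\tilde w)$. \qed

\subsection{First consequences}\label{first}
By Rouch\'e's theorem, $\tilde w$ takes the value $w_r$ at a point $w_r+O(1/k)$. As $Q$ is univalent, this produces $D$ distinct roots of $F_f$, hence all of them. Since $|w_r|\gg1$, we get $\tau_r=\tilde\tau_r+O(1/k)$.

This proves Theorem~\ref{main}(i) for $\delta_0>3/\pi$. It also proves (ii) for $\delta_0=1$, because then $q_*\to0$, so that (a) holds, and $d(\tilde\tau_r)\ll1$. Corollary~\ref{cor} follows too, since $2kq_*/n$ and $U(w_r)/w_r$ are both $1+O(D/k)$.

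\section{Lowering the contour}\label{sec:lower}

From now on $\delta_0<1$, so $n\asymp k$ and $y_*$ is bounded. We treat two cases together.
\begin{itemize}
\item In the \emph{regular case}, (a)--(c) hold and $\delta_0<3/\pi$. We put $\lambda=1$ and $h=\frac12\log k$.
\item In the \emph{general case}, only \eqref{hyp} is assumed. We put $\lambda=\log k$ and $h=0$.
\end{itemize}
Set
\[
\zeta=L\varphi+h,\qquad a=1-y_*,\qquad M=\frac{e^hf}{G_*\Delta^L}.
\]
Fix a large $H$, such that $\re\varphi\ge1$ and $|Y-1|\le\frac12$ for $y\ge H-1$. Let $\FD$ be the closed fundamental domain cut off at height $H$. By \eqref{dy} and \eqref{dx}, for $|x|\le\frac12$ and $\frac12\le y\le H$,
\begin{equation}\label{quad}
\re\varphi=c_1(y-y_*)^2-c_2x^2,
\end{equation}
where $c_1,c_2\asymp1$ depend on the point. For $y_*\le y\le H$ we also have $|\zeta'|\asymp kd$.

\subsection{Tame functions}
Suppose that holomorphic functions converge, near a closed disc or rectangle, to a nonzero limit. By Hurwitz's theorem, on that set each of them is a monic polynomial of bounded degree times $e^b$, with $b$ holomorphic and bounded.

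We call a sequence of functions \emph{tame} if it has the form
\[
c\,e^{b(z)}\prod_\nu(z-p_\nu)^{\pm1},
\]
where there are $O(1)$ points $p_\nu$, all in a fixed compact subset of $\HH$, the function $b$ is holomorphic and bounded, and $\log|c|=O(\log k)$. By \eqref{hyp} and $Y(0)=1$, we may assume that $Y$ converges to a nonzero limit. So $Y$ and $W$ are tame for $|x|\le1$ and $y_*-\eta\le y\le H$, with some fixed $\eta>0$.

\subsection{The contribution of the saddle point}
Let $K_1$ be a large constant. We define a short contour $\mathcal L$, oriented from left to right and parametrized by $|u|\le K_1\sqrt{\log k}$, together with numbers $j_0,j_1$:
\[
\begin{array}{llll}
\tau=\tau_*+u/\sqrt k,&j_0=j(\tau_*),&j_1=j'(\tau_*)/\sqrt k,&\text{if }\sqrt k|a|\to\infty,\\[2pt]
\tau=ie^{iu/\sqrt k},&j_0=1728,&j_1=1/k,&\text{if $\sqrt k\,a$ converges.}
\end{array}
\]
Put $X=(j-j_0)/j_1$ and $\omega=We^{L\varphi}d\tau$. The integral of $\omega$ may be very small. The next lemma shows that its moments cannot all be.

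\begin{lem}\label{mom}
There are an integer $\mu_0\ge0$ and numbers $\nu_k$ with $\log\nu_k=O(\log k)$, independent of $K_1$, such that for each $\mu\ge0$ and each continuous function $\Xi$,
\[
\Big|\int_{\mathcal L}X^{\mu_0}\omega\Big|\gg\nu_k,\qquad \int_{\mathcal L}X^\mu\,\Xi(X)\,\omega\ll_\mu\nu_k\sup|\Xi| .
\]
\end{lem}

\begin{proof}
By \eqref{quad}, $|e^{L\varphi}|\ll e^{-cu^2}$ on $\mathcal L$. We shall use that a nonzero continuous function which is $O(e^{-cu^2})$ has a nonzero moment, because its Fourier transform is entire.

Suppose first that $\sqrt k|a|\to\infty$. Since $|j'(\tau_*)|\asymp|a|$, we have $X\to u$ and $X\ll|u|+u^2$. Also $e^{L\varphi}$ tends to a Gaussian. On $\mathcal L$, $W$ is $1+o(1)$ times a polynomial in $u$ of bounded degree. Let $\sqrt k\,\nu_k$ be the largest modulus of its coefficients, which is at least $k^{-O(1)}$. Then $\omega/\nu_k$ tends to a nonzero polynomial times a Gaussian, and dominated convergence gives both claims.

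Now suppose that $\sqrt k\,a$ converges, so that $\delta_0=3/\pi$. Put $\theta=u/\sqrt k$. Both $X$ and $|e^{L\varphi}|$ are even in $u$. The first is $O(u^2)$ and tends to a nonzero multiple of $u^2$, and the second tends to a Gaussian. So in both integrals we may replace $\omega$ by a constant multiple of $k^{-1/2}|e^{L\varphi}|V\,du$, where
\[
V=V_++V_-,\qquad V_\pm=W_1(\pm\theta)e^{\pm i\chi(\theta)},\qquad W_1(\theta)=e^{i\theta}W(ie^{i\theta}).
\]
Note that $\chi=\alpha u+2\pi m(\theta-\sin\theta)$, with $\alpha=(6L-2\pi m)/\sqrt k$ bounded. Let $\|V\|$ be the maximum of $|V|$ on the complex disc $|u|\le2$, and put $\nu_k=\|V\|/\sqrt k$.

To bound $\|V\|$ from below, consider the Wronskian with respect to $\theta$:
\[
V'V_--VV_-'=2i\chi'(\theta)W_1(\theta)W_1(-\theta)+O(1).
\]
This holds on a fixed disc about $\theta=0$. Since $\chi'/L\to6(1-\cos\theta)$, the Wronskian divided by $L$ has a nonzero limit there. By Hurwitz's factorization, its maximum on $|\theta|\le k^{-1/2}$ is at least $k^{-O(1)}$. By Cauchy's estimate that maximum is $O(\sqrt k\|V\|)$. Hence $\|V\|\ge k^{-O(1)}$.

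The function $W_1(\theta)e^{2\pi im(\theta-\sin\theta)}$ is holomorphic and bounded for $|u|\le k^{1/6}$. Let $p(u)$ be its Taylor polynomial of a large fixed degree $\mu_1$. Then for $|u|\le\log k$,
\[
V=V_0+O(\|V\|/k),\qquad V_0=e^{i\alpha u}p(u)+e^{-i\alpha u}p(-u).
\]
Now $V_0/\|V\|$ is annihilated by $(\partial_u^2+\alpha^2)^{\mu_1+1}$ and has bounded initial data. So it is $O(e^{O(|u|)})$, and along a subsequence it converges to a nonzero even entire function. The product of this limit with the Gaussian has a nonzero even moment. Dominated convergence again gives both claims.
\end{proof}

\subsection{An expansion of $f$}
For $b\in\{0,\pm1\}$ put $z_b=-1/(z+b)$. Define $\mathcal R$ by
\begin{equation}\label{expand}
M(z)=Y(z)e^{\zeta(z)}+\sum_{b:\ \im z_b>y_*}(z+b)^{12-k'}Y(z_b)e^{\zeta(z_b)}+\mathcal R(z),
\end{equation}
where the first term is omitted if $\im z\le y_*$. Put also
\[
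I(J)=\int_{\mathcal L}\frac\omega{j-J},\qquad A=\frac{e^hE_{k'}I(j)}\Delta .
\]

\begin{prop}\label{prop}
We have $\mathcal R=O(k^4)$ on $\FD$. Given $B$, there are $K_1$ and $K_0$ with the following properties.

\textup{(1)} On the part of $\FD$ at distance at least $K_0\sqrt{(\log k)/k}$ from $\tau_*$ and $-1/\tau_*$, we have $\mathcal R=A+O(k^{-B})$, and $A$ is tame. The bounds for its number of factors and for $\log|c|/\log k$ do not depend on $B$.

\textup{(2)} For $z\in\FD$ at distance $\gg1$ from these two points,
\begin{equation}\label{laplace}
I(j(z))=\frac{c_k}{\sqrt k}\,\frac{W(\tau_*)}{j(\tau_*)-j(z)}+O\Big(\frac1k\Big),\qquad |c_k|\asymp1 .
\end{equation}
\end{prop}

\begin{proof}
Modulo $\Z$, the only points of the orbit of $z\in\FD$ which can have height above $\frac12$ are $z$ and the $z_b$. Lower the contour in \eqref{int}, with $J=j(z)$, to a height $y'=y_*+O(1/k)$ at distance at least $1/k$ from these points. By the formula for $j'$, the residues give the terms displayed in \eqref{expand}, with $y'$ in place of $y_*$. (At elliptic points this holds by continuity.) At heights $y_*+O(1/k)$ we have $e^{L\varphi}\ll1$, and on the new contour $|j-J|\gg k^{-3}$. This gives $\mathcal R=O(k^4)$.

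Put $r_0=\sqrt{(\log k)/k}$. For $z\in\FD$ we have $|j(z)-j(\tau_*)|\asymp|z-\tau_*||z+1/\tau_*|$, which in (1) is $\gg K_0r_0(r_0+|a|)$. Within $2K_1r_0$ of $\tau_*$ we have $|j-j(\tau_*)|\ll K_1^2r_0(r_0+|a|)$. So for large $K_0$ that disc contains no pole, and
\[
v:=\frac{2j_1X_0}{J-j_0}\quad\text{satisfies }|v|\le\tfrac12,\qquad\text{where } X_0=\max_{\mathcal L}|X| .
\]
Deform the middle of the contour into $\mathcal L$, joined to the rest by vertical segments. By \eqref{quad}, $e^{L\varphi}\ll k^{-cK_1^2}$ on the contour outside $\mathcal L$, and at any pole between the heights $y'$ and $y_*$. So $\mathcal R=A+O(k^{-B})$ for large $K_1$.

We have $X_0\to\infty$ and $X_0\ll\log k$. By Lemma~\ref{mom}, for $|v|\le1$,
\[
I=-\frac v{2j_1X_0}\bigg(\sum_{\mu\le\mu_0}\Big(\frac v{2X_0}\Big)^\mu\int_{\mathcal L}X^\mu\omega+O\big(\nu_kX_0^{-\mu_0-1}\big)\bigg).
\]
The largest coefficient of the polynomial in the bracket is $\gg\nu_kX_0^{-\mu_0}$. After division by this coefficient, the bracket converges along a subsequence to a nonzero polynomial. So on $|v|\le\frac12$ it is $ce^b$ times at most $\mu_0$ factors $v-p$, with $\log|c|=O(\log k)$.

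Each factor equals $(2j_1X_0-p(j(z)-j_0))/(j(z)-j_0)$. The denominator has a nonzero limit as a function of $z$. So does the numerator, along a subsequence, after division by $\max(|j_1X_0|,|p|)\ge k^{-O(1)}$. Hence $A$ is tame, with bounds governed by $\mu_0$ and $\nu_k$.

For (2), replace $W/(j-J)$ by its value at $\tau_*$. The error is $\ll\int_{\mathcal L}|\tau-\tau_*||e^{L\varphi}||d\tau|\ll1/k$. Then evaluate $\int_{\mathcal L}e^{L\varphi}d\tau$ by Laplace's method on the horizontal line through $\tau_*$.
\end{proof}

The terms of \eqref{expand} are compared by the following lemma.

\begin{lem}\label{comp}
Let $z\in\FD$ and $\im z_b>y_*$. With $R=|z+b|$ and $d=d(z)$, we have $a>0$ and
\begin{align}
\re\zeta(z_b)&\le\re\zeta(z)-cka(R-1),\label{c1}\\
\re\zeta(z_b)&\le\max(\re\zeta(z),0)-ckd\min(d,R-1).\label{c2}
\end{align}
\end{lem}

\begin{proof}
We have $y_*<\im z_b\le1/R\le1$. Since $\im z\le R$, the modularity of $\Delta$ gives
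\begin{align*}
\re(\varphi(z)-\varphi(z_b))&=12\log R-2\pi\delta(1-R^{-2})\im z\ \ge\ 12\log R-2\pi\delta(R-R^{-1})\\
&=\varphi(iR)-\varphi(i/R)\gg\int_{1/R}^R(t-y_*)\,dt\ge a(R-1).
\end{align*}
This is \eqref{c1}. It implies \eqref{c2} when $d\ll a$, as is always so in the regular case.

If $d/a$ is large, then $|z-i|\gg d$. From $|z-i|^2\ll|j(z)-1728|\ll\dist(z_b,i+\Z)^2$ and $1-a<\im z_b\le1$, we see that $\re z_b$ is at distance $\gg d$ from $\Z$. Then \eqref{quad} gives $\re\zeta(z_b)\le-ckd^2$.
\end{proof}

\section{Back to the zeros}\label{sec:zeros}

We shall show that the zeros and the model points are spread along one path in the same way.

\subsection{The path}
Let $s(x)$ be the least $y\ge y_*$ with $\re\zeta(x+iy)\ge0$, and let $S$ be the graph of $s$. The function $s$ is even, has period one, and is nondecreasing on $[0,\frac12]$. By \eqref{dy}, \eqref{dx} and \eqref{quad}, for $|x|\le\frac12$ and $y_*\le y\le H$,
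\begin{equation}\label{S}
s(x)-y_*\asymp|x|,\qquad |s'(x)|\asymp\frac{\sin2\pi x}x,\qquad \frac{\re\zeta(z)}{y-s(x)}\gg kd(z).
\end{equation}
In the regular case we claim the first two estimates only for $|x|\gg1$, and the third only for $d(z)\gg1$. This will suffice, since then $d\gg1$ on $\FD$.

Let $\Gamma$ be the upper envelope of $S$ and the unit circles centred at the integers. It is a Lipschitz graph. There is $x_0\in[0,\frac12]$ such that $\Gamma$ follows the circle for $|x|<x_0$ and follows $S$ for $x_0<|x|\le\frac12$. In the regular case $x_0\gg1$. Comparing derivatives gives
\begin{equation}\label{trans}
\big|s(x)-\sqrt{1-x^2}\big|\gg|x-x_0|\qquad(0\le x\le\tfrac12).
\end{equation}

We record three facts.
\begin{itemize}
\item On the circular part of $\Gamma$ we have $|x|\ll a$, by \eqref{S}, and so $d\asymp a$.
\item For $z\in\FD$ we have $\dist(z,\Gamma)\le2d(z)$, because $\Gamma$ contains the point of $\FD$ nearest to $\tau_*$.
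\item If $z\in\FD$ and $y\le y_*+O(|x|)$, then $|z+1/\tau_*|\gg d(z)$. For $y_*\ge1$ this holds on all of $\FD$, and for $y_*<1$ such points have $d(z)\asymp|x|$.
\end{itemize}

Put $t_0=\chi(\arcsin x_0)/\pi$, and define a path $\gamma:[0,n]\to\Gamma$ as follows. For $0<t\le t_0$ let $\gamma(t)=ie^{i\theta}$, where $\chi(\theta)=\pi t$. For $t_0<t\le n$ let $\gamma(t)$ be the point of $S$ over $[-1+x_0,-x_0]$ with $\im\zeta=2\pi t-\pi t_0$. Define $\gamma(0)$ by continuity. Every point of $\Gamma$ is equivalent to a point of $\gamma$. Since $|\zeta'|\asymp kd$ on $S$, and $\chi'\asymp k(a+\theta^2)\asymp kd$ on the circular part,
\begin{equation}\label{speed}
|\gamma'(t)|\asymp\frac1{kd(\gamma(t))}.
\end{equation}

Put
\[
\varrho(z)=\frac\lambda{kd(z)+\sqrt{k\lambda}},
\]
and call $z'$ \emph{close} to $z$ if $|z'-z|\ll\varrho(z)$. In that case $\varrho(z')\asymp\varrho(z)$, so the relation is symmetric and transitive up to constants. Also $\zeta(z')-\zeta(z)=O(\lambda)$. By \eqref{speed} and the Lipschitz property, $\gamma(t)$ and $\gamma(t')$ are close if and only if $t-t'=O(\lambda)$.

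Call a collection of at most $n$ points, taken modulo $\SL(2,\Z)$, \emph{adapted} if
\begin{itemize}
\item[(A1)] each of its points is close to a point of $\gamma$;
\item[(A2)] to all but $O(\lambda)$ integers $t\in[0,n]$ one can assign distinct members of the collection, close to $\gamma(t)$.
\end{itemize}
Give each member a parameter, using (A2) where possible and (A1) otherwise. The number of parameters up to $t$ is then $t+O(\lambda)$. So, after sorting, the $r$-th member is close to $\gamma(r)$.

Now $\varrho\le\lambda/(kd)$, and $d\gg1$ on $\Gamma$ in the regular case. Therefore Theorem~\ref{main} follows from \S\ref{first} and the next two lemmas.

\subsection{The model points}

\begin{lem}\label{modad}
The model points are adapted, and $N=t_0+O(\lambda)$.
\end{lem}

\begin{proof}
Take the $\tilde\tau_r$ with real parts in $(-1,0)$. In the regular case, set aside those with $d(\tilde\tau_r)<\eta$, for a small fixed $\eta$. They lie below the circles, and have $\min(r,n-r)<t_0/4$ by Lemma~\ref{exp}, since $t_0\gg k$.

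For all other $r$, \eqref{tilde} and Lemma~\ref{exp} give $\zeta(\tilde\tau_r)=2\pi ir+O(\lambda)$. By \eqref{S}, the vertical distance from $\tilde\tau_r$ to $S$ is $\ll\min(d,\lambda/(kd))\ll\varrho$. So $\tilde\tau_r$ is close to a point of $S$ at which $\im\zeta=2\pi r+O(\lambda)$. If $\tilde\tau_r$ is kept, it is therefore close to $\Gamma$.

Let $K$ be a large constant. If $\min(r,n-r)\ge t_0/2+K\lambda$, then $\tilde\tau_r$ is close to $\gamma(r+t_0/2)$, and it is kept by \eqref{trans}. If $\min(r,n-r)\le t_0/2-K\lambda$, it is replaced, again by \eqref{trans}. Hence $N=t_0+O(\lambda)$. The new points with $t\le t_0$ are exactly the $\gamma(t)$, so (A2) holds.

It remains to treat the new points with $t_0<t\le N$. A replaced point has $|1-w_r|\ll a$ by \eqref{tilde}, so $N\ll ka^2$ by Lemma~\ref{exp}. Since $\chi'\gg ka$, these new points are within $O(\min(a,\lambda/(ka)))$ of $\gamma(t_0)$, and so are close to it.
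\end{proof}

\subsection{The zeros}

\begin{lem}\label{zerad}
In the regular case the zeros $\tau_1,\dots,\tau_D$ are adapted. In the general case this holds after $O(1)$ of them are removed.
\end{lem}

\begin{proof}
We choose large constants $B$, $K$, $K'$, in this order.

\emph{Proof of \textup{(A1)}.} For $y\ge H$, lowering the contour crosses only the pole $z$, and gives $M=Ye^\zeta+O(e^h)\ne0$. So let $z\in\FD$ satisfy $\dist(z,\Gamma)\ge K\varrho(z)$. Then $2d\ge K\varrho$, whence $d\gg\sqrt{K\lambda/k}$ and $kd\varrho\asymp\lambda$.

Suppose that $z$ is above $\Gamma$. Then $\re\zeta(z)\ge cK\lambda$ by \eqref{S}, and $|z+b|-1\ge K\varrho$ for each $b$. Proposition~\ref{prop} gives $\mathcal R\ll e^{O(\lambda)}$, except near $-1/\tau_*$ in the regular case, where $\mathcal R\ll k^4$ and $\re\zeta\gg k$. With \eqref{c2} we obtain
\begin{equation}\label{above}
M=e^\zeta\big(Y+O(e^{-cK\lambda})\big).
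\end{equation}
Suppose that $z$ is below $\Gamma$. Then every exponential present in \eqref{expand} is $O(e^{-cK\lambda})$, by \eqref{S} and \eqref{c1}. Also $|z+1/\tau_*|\gg d$. Thus
\begin{equation}\label{below}
M=A+O(e^{-cK\lambda}+k^{-B}).
\end{equation}

In the regular case, $|Y|\ge\eps$ in \eqref{above}. In \eqref{below} we have $|A|\asymp|E_{k'}|$ by \eqref{laplace}, since $|W(\tau_*)|\gg1$ by (a) and (b). Points of $\FD$ below $\Gamma$ stay away from $i$. So $M(z)\ne0$, except possibly when $3\nmid k$ and $z$ is below $\Gamma$, near $\rho$ or $\rho+1$. In that situation (c) puts $\rho$ at distance $\gg1$ below $\Gamma$. Then $F_f/(G_*I)=M/A=1+o(1)$ on a small fixed circle about $j=0$, and so $F_f$ has no root inside it.

In the general case, remove from the $j$-plane the discs of radius $k^{-3}$ about $0$, $1728$ and the values $j(p_\nu)$ belonging to $Y$ and $A$. Outside them $|Y|$ and $|A|$ are at least $k^{-O(1)}$, so the main terms dominate in \eqref{above} and \eqref{below}. A connected union of these discs has diameter $O(1/k)=o(\varrho)$ on the modular surface. If it contains a point at distance at least $2K\varrho$ from $\Gamma$, then Rouch\'e's theorem in the variable $j$ shows that it contains $O(1)$ roots of $F_f$. These are the zeros we remove. This proves (A1).

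\emph{Proof of \textup{(A2)}.} Call the following points, and their integer translates, \emph{bad}: the points $\tau_*$, $i$, $\rho$, $\gamma(t_0)$, $\gamma(n)$, and the points $p_\nu$ of the tame functions $Y(z)$, $Y(-1/z)$, $A(z)$. Cover the parameters $t$ for which $\gamma(t)$ is within $K'\varrho$ of a bad point by $O(1)$ intervals, of lengths between $K'\lambda$ and $O(\lambda)$. Let $\mathcal I$ be one of the complementary intervals.

Suppose that $\mathcal I\subset(t_0,n)$. For $t\in\mathcal I$ we have $d\ge K'\varrho$ at $\gamma(t)$, so $\zeta'$ is nearly constant on discs of radius $O(K\varrho)$ about $\gamma(t)$. As $\zeta$ is injective, it maps a tube about $\gamma(\mathcal I)$, of width $\asymp K\varrho$, conformally onto the $K\lambda$-neighbourhood of the segment $\zeta(\gamma(\mathcal I))$. By \eqref{trans} the tube is at distance $\gg K'\varrho$ from the circles. So \eqref{c2} and Proposition~\ref{prop} give, in the tube,
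\[
M=Ye^\zeta+A+O(e^{-cK'\lambda}+k^{-B})=Y(e^\zeta-e^\psi),
\]
where $\psi$ is holomorphic and $|Ye^\psi/A+1|\le\frac12$.

We can choose the branch so that $|\psi|\le C_1\lambda$, with $C_1$ independent of $K$ and $K'$. For the real part this follows from tameness in the general case, and from $|Y|\asymp|A|\asymp1$ in the regular case. The imaginary part is $O(1)$ by tameness, because along a graph the net change of $\arg(z-p)$ is less than $2\pi$.

If $t\in\mathcal I$ and $t-t_0/2\in\Z$, then $\zeta(\gamma(t))\in2\pi i\Z$. For $K>C_1$, Rouch\'e's theorem on the disc $|\zeta-\zeta(\gamma(t))|\le K\lambda$ gives a solution of
\[
\zeta(z)-\psi(z)=\zeta(\gamma(t)).
\]
It is a zero of $f$ close to $\gamma(t)$, and different $t$ give different zeros.

Suppose that $\mathcal I\subset(0,t_0)$. We now use the coordinate $\xi(z)=\zeta(z)-\zeta(-1/z)=2i\chi(\theta)$, where $z=ie^{i\theta}$ with $\theta$ complex. We have $\xi(\gamma(t))=2\pi it$. Within $O(K\varrho)$ of $\gamma(\mathcal I)$, the derivative $\chi'$ has positive real part and is locally nearly constant. So we can form a tube as before.

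In this tube, both $z$ and $-1/z$ lie $\gg K'\varrho$ above $S$, by \eqref{trans}, so $\re\zeta\gg K'\lambda$ at both. They are also at distance $\gg K'\varrho$ from the circles $|z\pm1|=1$. Apply \eqref{expand} and \eqref{c2} at whichever of the two points is in $\FD$, and use that $M$ has weight $k'-12$. This gives
\begin{equation}\label{two}
M(z)=Y(z)e^{\zeta(z)}+z^{12-k'}Y(-1/z)e^{\zeta(-1/z)}+O\big(e^{-cK'\lambda}|e^{\zeta(z)}|\big).
\end{equation}
Thus $M=Y(z)e^{\zeta(-1/z)}(e^\xi-e^\psi)$, with $|\psi|\le C_1\lambda$ as before. Rouch\'e's theorem gives a zero close to $\gamma(t)$ for every integer $t\in\mathcal I$.

The tubes are disjoint, avoid the elliptic points, and contain no two equivalent points. So we have found distinct roots of $F_f$, and (A2) follows.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~\ref{arc}}\label{sec:arc}

In the cases covered by \S\ref{first}, we have $N=0$ and no $\tau_r$ lies on $\mathcal C$. So we may keep the setting of \S\ref{sec:lower}.

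\subsection{Counting zeros on the arc}
If $f$ has real coefficients, then $z^{k'/2-6}M(z)$ is real on $\mathcal C$. For $\mathcal I\subset(0,t_0)$, \eqref{two} shows that on $\gamma(\mathcal I)$ it equals $2\re(z^{k'/2-6}Ye^\zeta)$, with an error less than $|Ye^\zeta|$. The argument of $z^{k'/2-6}Ye^\zeta$ changes by $\pi|\mathcal I|+O(1)$. So sign changes give at least $t_0-O(\lambda)$ zeros on $\mathcal C$. The tubes about $S$ contain $n-t_0-O(\lambda)$ zeros off $\mathcal C$. Part (i) now follows from Lemma~\ref{modad}.

\subsection{The threshold}
Take $Y=1$, $h=0$ and $B\ge6$, and put
\[
\kappa=k^{-e_k-1/2}e^{-\re\zeta(\rho)} .
\]
By \eqref{drho}, $\kappa$ increases with $m$ while $y_*<\sqrt3/2$. When $m-m_k=O(\log k)$ we have
\[
\log\kappa=\pi(\sqrt3-2y_\rho)(m-m_k)+O(1).
\]
It suffices to treat sequences with $m-m_k\to\pm\infty$.

Suppose that $\delta\le\delta_\rho+o(1)$, and let $z=ie^{i\theta}\in\mathcal C$. By \eqref{dy} and \eqref{dx}, $\re\zeta(z)\ge\re\zeta(\rho)+ck|z-\rho|$. In \eqref{expand} the term $b=-1$ is absent, and by \eqref{c1} the term $b=1$ has modulus at most $|e^{\zeta(z)}|$. By \eqref{laplace}, $\mathcal R\ll k^{-1/2}|z-\rho|^{e_k}+k^{-B}$. Hence
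\begin{equation}\label{cos}
\bigg|\frac{z^{k'/2-6}M(z)}{|e^{\zeta(z)}|}+2\cos\Big(\frac{k\theta}2-2\pi m\sin\theta+\frac{\pi k'}4\Big)\bigg|\le1+O\big(\kappa e^{-ck|z-\rho|}\big).
\end{equation}
The argument of the cosine increases, with derivative $\asymp k$, from $\pi k'/4$ to $\pi(D+k'/3)$. For each of the six values of $k'$, this closed interval contains $D+1$ multiples of $\pi$. If $m-m_k\to-\infty$, then $\kappa\to0$. So there are $D$ sign changes, and all the zeros are on $\mathcal C$, as in \cite{RSD}.

Now let $m-m_k\to+\infty$, and suppose that all the zeros are on $\mathcal C$. By part (i), $n-t_0=O(\log k)$, so $\frac12-x_0\ll(\log k)/k$. It follows that $s(\frac12)\le\sqrt3/2+O((\log k)/k)$. Thus $y_*<\sqrt3/2-c$ and $\re\zeta(\rho)\ge-O(\log k)$. By \eqref{drho}, $m-m_k=O(\log k)$. Therefore $\kappa\to\infty$ and $\log\kappa\ll\log k$.

On the circle $|J|=k^{-3}$, the corresponding points $z$ are at distance $\asymp1/k$ from $\rho$ or $\rho+1$. There $|E_{k'}|\asymp k^{-e_k}$, and the exponentials in \eqref{expand} are $O(|e^{\zeta(\rho)}|)$. Also $|I|\asymp k^{-1/2}$ on a fixed disc about $0$, by \eqref{laplace}. So on this circle
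\[
F_f(J)=G_*I(0)\big(1+O(k^{-3}+\kappa^{-1})\big).
\]
Hence $F_f(0)\ne0$, and Cauchy's estimate gives
\[
\sum_r\frac1{j(\tau_r)}=-\frac{F_f'(0)}{F_f(0)}\ll1+\frac{k^3}\kappa .
\]
All terms on the left are positive. But \eqref{cos} gives a sign change within $O((\log\kappa)/k)$ of $\rho$, and so one term is $\gg k^3/(\log\kappa)^3$. This is a contradiction. \qed

\section{Examples}\label{sec:ex}

\subsection{The error $1/k$}
Assume (b) and (c), and compare $Y=1$ with $Y=1+q$. The coefficients of $J^{D-1}$ in the two Faber polynomials differ by $1$, and so do the two sums $\sum_rj(\tau_r)$. By Theorem~\ref{main}(i), $j'\ll1/q_*\asymp k/D$ near all the zeros. So in any matching of the two sets of zeros, some pair is at distance $\gg1/k$.

\subsection{The logarithm}
Take $\delta_0<1$ and $h=0$. Let $\tilde\tau_r$ lie at least $k^{-2/3}$ above the circles, with $d(\tilde\tau_r)\gg1$ and $|Y(\tilde\tau_r)|\gg1$. Suppose that
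\begin{equation}\label{deg}
Y(\tau_*)\,E_{14-k'}(\tau_*)\,E_{k'}(\tilde\tau_r)\ll k^{-1/2}.
\end{equation}
Consider the disc of radius $c(\log k)/k$ about $\tilde\tau_r$, with $c$ small. On it $|Ye^\zeta|\ge k^{-3/4}$ by \eqref{tilde}. The other exponentials in \eqref{expand} are negligible by \eqref{c2}, and $\mathcal R\ll1/k$ by \eqref{laplace}. So the disc contains no zero of $f$.

Each factor in \eqref{deg} gives an example violating just one of (a), (b), (c):
\begin{itemize}
\item $Y=1-q/q_*$ and $\delta\to0.99$;
\item $Y=1$, $4\mid k$ and $\delta=3/\pi+O(1/k)$, where we use $E_{14-k'}(i)=0$;
\item $Y=1$, $3\nmid k$ and $\delta=\delta_\rho+k^{-1/2}+O(1/k)$, with $r=\lfloor n/2\rfloor$, so that $\tilde\tau_r$ lies $\asymp k^{-1/2}$ above $\rho$.
\end{itemize}
The coefficients are bounded in all three. In the first two, a positive proportion of the model points have no zero within $c(\log k)/k$.

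\subsection{Exceptional zeros}
Take $\delta\to0.99$ and $Y=1-2q/q_*$. By \eqref{above} and Rouch\'e's theorem, $f$ has a zero at $\tau_*+\frac i{2\pi}\log2+o(1)$. This is at distance $\gg1$ from every model point.

\end{document}
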